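\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ox}{\otimes}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\eR}{\eta_R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the ranks of the lines of the Adams--Novikov $E_2$-term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of every line of the Adams--Novikov
$E_2$-term for the sphere, at every prime $p$. The rank of
$\Ext^{s,t}_{BP_*(BP)}(BP_*,BP_*)$ is $O((\log t)^{s-1})$, and it has exactly
this order for almost all $t$ divisible by $2p-2$. It follows that the image of
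$\pi_t(S)$ in $\pi_t(L_nS)$ has rank bounded by a power of $\log t$ for each $n$.
We also prove that, at every height and in every cohomological degree, the
classes of $H^{s,t}M^n_0$ with denominators of size at most $N$ form a group of
rank $O((\log N)^{s+n-1})$, uniformly in $t$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$, which may be $2$, and write $S$ for the $p$-local sphere
spectrum. The Brown--Peterson spectrum $BP$ gives rise to the Hopf algebroid
\[
(BP_*,BP_*(BP))=(\Z_{(p)}[v_1,v_2,\dots],\,BP_*[t_1,t_2,\dots]),
\qquad |v_i|=|t_i|=2p^i-2 .
\]
For a comodule $M$ we write $H^{s,t}M=\Ext^{s,t}_{BP_*(BP)}(BP_*,M)$, so that the
Adams--Novikov spectral sequence of a finite spectrum $X$ reads
\[
E_2^{s,t}(X)=H^{s,t}BP_*(X)\Longrightarrow \pi_{t-s}(X).
\]
Set $q=2p-2$, $v_0=p$ and $I_n=(p,v_1,\dots,v_{n-1})$. The group
$E_2^{s,t}(S)=H^{s,t}BP_*$ vanishes unless $q\mid t$, and it is finite for $s>0$.
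The \emph{rank} of a finitely generated module over $\Z_{(p)}$ or $\Z_p$ is its
minimal number of generators. It does not increase on passing to a subquotient,
and it is subadditive in extensions.

The line $s=1$ was computed by Novikov \cite{nov}. The line $s=2$ was computed by
Miller, Ravenel and Wilson \cite{mrw} for odd $p$, and by Shimomura \cite{s2} for
$p=2$. No further line is known in all degrees. The third one involves the
cohomology of the monochromatic comodule $M^3_0$. The computations of $H^0M^2_1$
by Nakai \cite{nak} and of $H^1M^1_2$ by K.~and M.~Shimomura \cite{ss} are steps
towards that cohomology, and they show how quickly explicit answers become
complicated. We ask instead how large the groups are, and answer this on all
lines at once.

\begin{theorem}\label{main}
Let $p$ be a prime and $s\ge1$.
\begin{enumerate}
\item For every $t\ge1$,
\[
\rank H^{s,2t}BP_*\le 2\,(s-1)!\,p^{s-1}\,(s+\log_pt)^{s-1}.
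\]
\item There is a constant $c>0$ such that
\[
\rank H^{s,qd}BP_*\ge c\,(\log d)^{s-1}
\]
for all but $O(N/\log N)$ of the integers $1\le d\le N$. This already holds for
the subgroup generated by the divided Greek letter elements of height $s$.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Burklund \cite{bur}. He showed that the
$E_2$-term, summed over all lines and all stems up to $N$, has rank
$\exp(\Theta((\log N)^3))$. Theorem \ref{main} shows that each single line is far
smaller. We know of no earlier bound by a power of $\log t$ on any line $s\ge4$.
Burklund also bounded the exponents of the groups, and together with his bound
the theorem gives the growth of their orders.

\begin{corollary}\label{order}
For $s\ge1$ and large $N$, the sum $\sum_{t\le N}\log|H^{s,t}BP_*|$ lies between
two positive constant multiples of $N(\log N)^{s-1}$.
\end{corollary}

Let $L_n$ and $L_{K(n)}$ denote localization with respect to the Johnson--Wilson
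spectrum $E(n)$ and the Morava $K$-theory $K(n)$. Since $L_nS$ detects only
finitely many lines, it detects very little of the stable stems.

\begin{corollary}\label{image}
For every $p$ and $n$ there is a number $\kappa$ such that the image of
$\pi_t(S)\to\pi_t(L_nS)$ has rank $O((\log t)^\kappa)$.
\end{corollary}

The bounds persist, uniformly in the degree, when $v_n$ is inverted on a quotient
of $BP_*$ of height $n$ (Theorem \ref{loc}). This has the following consequences
for $K(n)$-local homotopy groups.

\begin{corollary}\label{Kn}
For every $p$ and $n\ge1$ there are numbers $C$ and $\kappa$ with the following
properties.
\begin{enumerate}
\item Let $X$ be a generalized Moore spectrum with
$BP_*(X)=BP_*/(p^{a_0},v_1^{a_1},\dots,v_{n-1}^{a_{n-1}})$, and let
$N=\max\{p^{a_0},a_1,\dots,a_{n-1}\}$. Then
$\rank\pi_t(L_{K(n)}X)\le C(\log N)^\kappa$ for all $t\in\Z$.
\item If $n\ge2$ and $X$ is a finite spectrum of type $n-1$, then
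$\rank\pi_t(L_{K(n)}X)=O((\log|t|)^\kappa)$ as $|t|\to\infty$.
\end{enumerate}
\end{corollary}

Part (2) applies for instance to $L_{K(3)}V(1)$ at every odd prime. Its proof uses
the degreewise finiteness theorem of the preprint \cite{oai}, which gives no bound
as $t$ varies. Nothing else in this paper depends on \cite{oai}.

For the comodules $M^n_0$ themselves, we bound the part of $H^{s,t}M^n_0$ with
denominators of a given size (Corollary \ref{Mn}). We do not compute $H^*M^3_0$,
and we do not bound the denominators that can occur in a given degree.

In the computations of \cite{mrw}, \cite{nak} and \cite{ss}, the generator
attached to an exponent $mp^{r+1}$ is typically the $p$-th power of the one
attached to $mp^r$, up to correction terms. Our upper bounds come from Lemma
\ref{key}, a form of this principle that holds in every cohomological degree and
needs no knowledge of the generators. It is proved with Frobenius kernels, a
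standard tool for bounding the cohomology of algebraic groups (see \cite{jan},
\cite{bnp}).

Section two states the results for quotients of $BP_*$ and for their
localizations. In section three we prove Theorem \ref{main} and the other
unlocalized results, granting Lemmas \ref{key} and \ref{count}. Section four
constructs the primitive elements required for Lemma \ref{count}. The
localizations are treated in section five, and Lemma \ref{key} is proved in
section six.

\section{The size of $H^sBP_*/J$ and of $H^sM^n_0$}

Call an ideal
\[
J=(p^{a_0},v_1^{a_1},\dots,v_{n-1}^{a_{n-1}})\qquad(n\ge1,\ a_i\ge1)
\]
\emph{admissible of length $n$} if, for $1\le i<n$, the element $v_i^{a_i}$ is
primitive modulo $J_i=(p^{a_0},\dots,v_{i-1}^{a_{i-1}})$. Its \emph{size} is
\[
\|J\|=\max\{p^{a_0},a_1,\dots,a_{n-1}\}.
\]
With $J_0=0$ and $J_n=J$, there are short exact sequences of comodules
\begin{equation}\label{ses}
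0\to BP_*/J_i\xrightarrow{v_i^{a_i}}BP_*/J_i\to BP_*/J_{i+1}\to0
\qquad(0\le i<n).
\end{equation}
Their connecting homomorphisms $\de_i$ do not raise the internal degree. The
\emph{divided Greek letter elements of height $n$} are the values of the maps
\[
\de_0\de_1\cdots\de_{n-1}\colon H^0BP_*/J\to H^nBP_*
\]
(\cite[\S3]{mrw}). When such an ideal $J$ is given, $h$ denotes an integer such
that
\begin{equation}\label{h}
1\le h\le n,\qquad\text{and either }h=1\text{ or }J_h=I_h .
\end{equation}
From now on, $C$ and $c$ denote positive constants which depend only on $p$, $s$,
$n$ and $h$, and which may change from line to line. They never depend on the
exponents $a_i$ or on the internal degree.

\begin{theorem}\label{upper}
Let $s\ge0$.
\begin{enumerate}
\item For all $h\ge1$ and $t\ge1$,
\[
\dim H^{s,2t}BP_*/I_h\le 2^h\,s!\,p^s\,(s+1+\log_pt)^s .
\]
\item If $J$ is admissible of length $n$, $T\ge2$ and $t\le T$, then
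\[
\rank H^{s,t}BP_*/J\le C(\log T)^{s+n-h}.
\]
\end{enumerate}
\end{theorem}

It is hard to decide whether a given Greek letter element of height greater than
three is non-zero (see \cite{tan}). The upper bounds show, however, that there
are few relations among these elements.

\begin{theorem}\label{lower}
\leavevmode
\begin{enumerate}
\item Let $J$ be admissible of length $n>h$, and let $T\ge2$ and $t\le T$. The
kernel of $\de_h\cdots\de_{n-1}$ on $H^{0,t}BP_*/J$ has rank at most
$C(\log T)^{n-h-1}$. For $h=1$, the same holds for $\de_0\de_1\cdots\de_{n-1}$.
\item Let $h\ge1$ and $s\ge1$. Then $\dim H^{s,qd}BP_*/I_h\ge c(\log d)^s$ for all
but $O(N/\log N)$ of the integers $1\le d\le N$.
\end{enumerate}
\end{theorem}

Thus the $s$-line for the mod $p$ Moore spectrum, for $V(1)$, or for any other
Smith--Toda spectrum has order of magnitude $(\log t)^s$.

After localization, the size of $J$ takes over the role of the degree.

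\begin{theorem}\label{loc}
If $J$ is admissible of length $n$, then
\[
\rank H^{s,t}v_n^{-1}BP_*/J\le C(\log\|J\|)^{s+n-h}\qquad\text{for all }t\in\Z .
\]
For $s=0$ the exponent cannot be lowered.
\end{theorem}

Recall from \cite[\S3]{mrw} the monochromatic comodule
\[
M^n_0=v_n^{-1}BP_*/(p^\infty,v_1^\infty,\dots,v_{n-1}^\infty).
\]
For $N\ge p$, let $H^{s,t}_{\le N}M^n_0\subset H^{s,t}M^n_0$ consist of the classes
represented by cobar cocycles all of whose denominators
$p^{i_0}v_1^{i_1}\cdots v_{n-1}^{i_{n-1}}$ satisfy
$p^{i_0},i_1,\dots,i_{n-1}\le N$. These subgroups exhaust $H^{s,t}M^n_0$.

\begin{corollary}\label{Mn}
For all $n\ge1$, $s\ge0$ and $t\in\Z$,
\[
\rank H^{s,t}_{\le N}M^n_0\le C(\log N)^{s+n-1}.
\]
\end{corollary}

For comparison, the $E_1$-terms of the Bockstein spectral sequences starting from
$H^*v_n^{-1}BP_*/I_n$ give bounds which are polynomial in $N$.

\section{Proofs of Theorems \ref{upper}, \ref{lower} and \ref{main}}

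This section relies on Lemmas \ref{key} and \ref{count}, which are stated below
and proved in sections six and four.

\subsection{Proofs of Theorems \ref{upper} and \ref{main}(1)}
Let $I=(p,v_1,v_2,\dots)$. This ideal is invariant, and
\begin{equation}\label{lin}
\eR(v_m)\equiv\sum_{i=0}^m v_it_{m-i}^{p^i}\mod I^2\qquad(t_0=1).
\end{equation}
For $h\ge1$, filter the cobar complex of $BP_*/I_h$ by the powers of $I$. The
filtration is finite in each degree. The associated graded complex is the cobar
complex of the Hopf algebra $P_0$ with coefficients in the comodule algebra $Q_h$,
where
\begin{align*}
P_0&=\Z/p[t_1,t_2,\dots],&\Delta(t_m)&=\sum_{i=0}^m t_i\ox t_{m-i}^{p^i},\\
Q_h&=\Z/p[x_h,x_{h+1},\dots],&\psi(x_m)&=\sum_{i=h}^m x_i\ox t_{m-i}^{p^i},
\end{align*}
and $x_m$ is the leading form of $v_m$. This is the algebraic Novikov spectral
sequence (\cite{nov}, \cite{mil}, \cite[\S4.4]{green}). In $P_0$ and $Q_h$ we halve
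all degrees, so that $t_m$ and $x_m$ have degree $p^m-1$. Then
\begin{equation}\label{anss}
\dim H^{s,2t}BP_*/I_h\le\dim H^{s,t}(P_0;Q_h),
\end{equation}
where $H^{s,t}(P;M)=\Ext_P^{s,t}(\Z/p,M)$.

For $j\ge0$, consider the sub-Hopf algebra $P_j$ of $P_0$ and its quotient $K_j$:
\[
P_j=\Z/p[t_1^{p^j},t_2^{p^j},\dots],\qquad
K_j=P_j\ox_{P_{j+1}}\Z/p=\bigotimes_{m\ge1}\Z/p[y_m]/(y_m^p).
\]
Here $y_m$ is the class of $t_m^{p^j}$, and it is primitive by the formula for
$\Delta$. The group scheme $\Spec K_j$ is the Frobenius kernel of $\Spec P_j$, and
so it is normal. For a $P_j$-comodule $M$ we therefore have the
Cartan--Eilenberg (or Lyndon--Hochschild--Serre) spectral sequence
\begin{equation}\label{ce}
E_2^{a,b}=H^a(P_{j+1};H^b(K_j;M))\Longrightarrow H^{a+b}(P_j;M)
\end{equation}
(\cite[I.6.6]{jan}, \cite[A1.3.14]{green}).

The formula for $\psi$ shows that $Q_h$ is a $P_j$-comodule for every $j\le h$.
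Taking $p$-th powers in the cobar complex induces a map
\[
F\colon H^{s,t}(P_h;Q_h)\to H^{s,pt}(P_h;Q_h).
\]
The element $x_h$ is primitive, and so it acts on these groups.

\begin{lemma}\label{key}
For $h\ge1$ and $s\ge0$,
\[
x_h^{s(p-1)}H^s(P_h;Q_h)\subset\sum_{\rho=0}^{p-1}x_h^\rho\,F\bigl(H^s(P_h;Q_h)\bigr).
\]
\end{lemma}

For $h\ge1$, $0\le j\le h$ and $T\ge1$, put
\[
D^s_{j,h}(T)=\max_{t\le T}\dim H^{s,t}(P_j;Q_h)
\qquad\text{and}\qquad \lambda=1+\log_pT .
\]

\begin{lemma}\label{rec}
These numbers satisfy:
\begin{enumerate}
\item $D^s_{j,h}(T)\le\sum_{b=0}^s\lambda^b\,D^{s-b}_{j+1,h}(T)$ for $j<h$;
\item $D^0_{h,h}(T)=1$;
\item $D^s_{h,h}(T)\le s(p-1)\,\lambda\,D^{s-1}_{h,h+1}(2T)$ for $s\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j<h$, the Hopf algebra $K_j$ coacts trivially on $Q_h$. Hence
$H^b(K_j;Q_h)=H^b(K_j;\Z/p)\ox Q_h$ as a $P_{j+1}$-comodule. The cohomology of
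$\Z/p[y_m]/(y_m^p)$ has dimension one in each cohomological degree, and its
positive part has internal degree at least $p^m-1$. At most $\lambda$ indices $m$
satisfy $p^m-1\le T$. By the K\"unneth formula, the part of $H^b(K_j;\Z/p)$ of
internal degree at most $T$ has dimension at most $\lambda^b$. The filtration of
$H^b(K_j;\Z/p)$ by internal degree has trivial comodules as its quotients, since
$P_{j+1}$ is connected. So in any degree $t\le T$, the term $E_2^{s-b,b}$ of
\eqref{ce} has dimension at most $\lambda^bD^{s-b}_{j+1,h}(T)$. This proves (1).

Now write $X^{s,t}=H^{s,t}(P_h;Q_h)$ and $Y^{s,t}=H^{s,t}(P_h;Q_{h+1})$. Put
$k=s(p-1)$ and $g=p^h-1=|x_h|$. The exact sequence of $P_h$-comodules
\[
0\to Q_h\xrightarrow{x_h}Q_h\to Q_{h+1}\to0
\]
shows that the kernel of $x_h$ on $X^{s,t}$ is a quotient of $Y^{s-1,t+g}$. So the
kernel of $x_h^k$ on $X^{s,t}$ has dimension at most
$\sum_{i=1}^k\dim Y^{s-1,t+ig}$. Since $g$ is prime to $p$, there is exactly one
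pair of integers $(\rho,t')$ with
\[
t+kg=\rho g+pt'\qquad\text{and}\qquad 0\le\rho<p .
\]
Lemma \ref{key} gives $x_h^kX^{s,t}\subset x_h^\rho F(X^{s,t'})$. Adding the
bounds for the image and the kernel, we obtain
\begin{equation}\label{step}
\dim X^{s,t}\le\dim X^{s,t'}+\sum_{i=1}^k\dim Y^{s-1,t+ig},
\qquad t'-sg\le\frac{t-sg}{p}.
\end{equation}

For $s=0$ the sum is empty and $t'\le t/p$. Since $X^{0,0}=\Z/p$ and $X^{0,t}=0$
for $t<0$, part (2) follows by induction on $t$.

Let $s\ge1$. The reduced cobar complex shows that $X^{s,t}=0$ for
$t<s(p-1)p^h$. If $X^{s,t}\ne0$ and $t\le T$, we therefore have $t>kg\ge sg$. It
follows that $t'<t$ and $t+kg\le2T$, so the sum in \eqref{step} is at most
$kD^{s-1}_{h,h+1}(2T)$. Apply \eqref{step} repeatedly, as long as the group is
non-zero. After $\lfloor\log_pT\rfloor+1$ steps the degree would be less than
$sg+1$, where the group vanishes. Thus at most $\lambda$ steps occur, and (3)
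follows.
\end{proof}

Put $B_s(T)=s!\,p^s(s+1+\log_pT)^s$. Then
$\lambda^bB_{s-b}(T)\le p^{-b}B_s(T)$. By Lemma \ref{rec}(1), for $j<h$ and any
number $\mu$,
\begin{equation}\label{down}
D^a_{j+1,h}(T)\le\mu B_a(T)\ \text{ for all }a\le s
\quad\Longrightarrow\quad
D^s_{j,h}(T)\le\frac{p}{p-1}\,\mu B_s(T).
\end{equation}
We claim that $D^s_{h,h}(T)\le B_s(T)$ for all $h\ge1$ and $T\ge1$. For $s=0$ this
is Lemma \ref{rec}(2). Suppose that it holds in cohomological degrees less than
$s$, for all $h$ and $T$. Lemma \ref{rec}(3) and \eqref{down}, applied to
$Q_{h+1}$, then give
\[
D^s_{h,h}(T)\le s(p-1)\,\lambda\cdot\frac p{p-1}\,B_{s-1}(2T)\le B_s(T),
\]
because $\log_p2T\le1+\log_pT$. This proves the claim. Applying \eqref{down} $h$
times, we get $D^s_{0,h}(T)\le2^hB_s(T)$. With \eqref{anss}, this is Theorem
\ref{upper}(1).

For $s\ge1$ the group $H^{s,2t}BP_*$ is finite, so its rank is the dimension of its
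subgroup of elements killed by $p$. That subgroup is a quotient of
$H^{s-1,2t}BP_*/I_1$. Hence the rank is at most $2B_{s-1}(t)$, which is Theorem
\ref{main}(1).

Finally, let $r_i^s=\max_{t\le T}\rank H^{s,t}BP_*/J_i$. The sequences \eqref{ses}
give
\[
r^s_{i+1}\le r^s_i+r^{s+1}_i .
\]
We have $r^s_h\le C(\log T)^s$ for every $s$. If $J_h=I_h$, this is Theorem
\ref{upper}(1). If $h=1$, it follows from the displayed inequality for $i=0$,
Theorem \ref{main}(1) and $H^0BP_*=\Z_{(p)}$. By induction,
$r_i^s\le C(\log T)^{s+i-h}$ for $h\le i\le n$. This proves Theorem
\ref{upper}(2). \qed

\subsection{Proofs of Theorems \ref{lower} and \ref{main}(2)}
For $0\le i<n$, the kernel of
\[
\de_i\colon H^{n-i-1}BP_*/J_{i+1}\to H^{n-i}BP_*/J_i
\]
is a quotient of $H^{n-i-1}BP_*/J_i$. In any degree up to $T$, this group has rank
at most $C(\log T)^{n-h-1}$ if $i\ge h$, by Theorem \ref{upper}(2). For $i=0$ it has
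rank at most $C(\log T)^{n-2}$, by Theorem \ref{main}(1). The rank of the kernel of
a composite is at most the sum of the ranks of the kernels. This proves Theorem
\ref{lower}(1).

Put $e(i)=(p^i-1)/(p-1)$, so that $|v_i|=q\,e(i)$.

\begin{lemma}\label{count}
Let $1\le h<n$ and $\ell\ge1$. Put $b=p^{(n-h)\ell}$ and
$J=(I_h,v_h^b,\dots,v_{n-1}^b)$. Then $J$ is admissible, and
\[
\dim H^{0,t}BP_*/J\ge c\,\ell^{\,n-h}
\qquad\text{for }t=qd+b\,(|v_h|+\dots+|v_{n-1}|),
\]
for all $d\ge0$ outside a proportion $C/\ell$ of the residue classes modulo
$e(n)b$.
\end{lemma}

Let $N$ be large, and apply the lemma with
$\ell=\lfloor(\log_pN)/(2n-2h)\rfloor$. Then $b\le\sqrt N$, so only $O(N/\log N)$
integers $1\le d\le N$ are excluded. For any other such $d$ we have $t\le CN$. By
Theorem \ref{lower}(1), the image of
\[
\de_h\cdots\de_{n-1}\colon H^{0,t}BP_*/J\to H^{n-h,\,qd}BP_*/I_h
\]
has dimension at least
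\[
c(\log N)^{n-h}-C(\log N)^{n-h-1}.
\]
With $n=h+s$, this gives Theorem \ref{lower}(2). For $h=1$ and $n=s\ge2$, the same
estimate holds for the image of $\de_0\cdots\de_{n-1}$ in $H^{s,qd}BP_*$, which
gives Theorem \ref{main}(2). For $s=1$ it suffices to note that
$\de_0(v_1^d)\ne0$, because $H^{0,qd}BP_*=0$. \qed

\subsection{Proofs of Corollaries \ref{order} and \ref{image}}
Let $\nu$ be the $p$-adic valuation. By \cite[\S2]{bur}, the group $H^{s,2t}BP_*$
is killed by $p^{2+\nu(t)}$ for $t>0$. Since $\sum_{t\le N}(2+\nu(t))=O(N)$,
Corollary \ref{order} follows from the two parts of Theorem \ref{main}.

Let $f\colon\overline{BP}\to S$ be the fiber of the unit $S\to BP$. The map $f$
becomes null after smashing with any spectrum of the form $E(n)\wedge Y$. By the
theorem of Hopkins and Ravenel \cite[Ch.~8]{orange}, $L_nS$ lies in the thick
subcategory generated by these spectra. So $f^{\wedge s_0}\wedge L_nS$ is null for
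some $s_0$. An element of $\pi_t(S)$ of Adams--Novikov filtration at least $s_0$
factors through $f^{\wedge s_0}$, and hence maps to zero in $\pi_t(L_nS)$. The image
of $\pi_t(S)$ therefore has rank at most $\sum_{s<s_0}\rank H^{s,t+s}BP_*$.
Corollary \ref{image} now follows from Theorem \ref{main}(1). \qed

\section{Some primitive monomials}

In this section we prove Lemma \ref{count}. Since $\eR(v_i)\equiv v_i$ mod $I_i$,
we have
\begin{equation}\label{frob}
\eR(v_i)^{p^k}\equiv v_i^{p^k}\mod(I_h,v_h^{p^k},\dots,v_{i-1}^{p^k})
\qquad(i\ge h,\ k\ge0).
\end{equation}
In particular, the ideal $J$ of the lemma is admissible. To count primitive
monomials of a given degree, we use an elementary fact about digits.

\begin{lemma}\label{digit}
Let $e\ge1$ be prime to $p$, and let $j\ge0$. Choose $x$ uniformly among the
elements of $\Z/ep^{j+\ell}$ with a prescribed residue modulo $ep^j$. Let $x_{(k)}$
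be the least positive residue of $x$ modulo $ep^k$. With probability at least
$1-C/\ell$, there are at least $c\ell$ integers $k$ such that
\[
j<k\le j+\ell\qquad\text{and}\qquad p^{k-1}<x_{(k)}\le p^k .
\]
Here $C$ and $c$ depend only on $p$ and $e$.
\end{lemma}

\begin{proof}
Write $x_{(j+\ell)}=1+z+ey$ with $0\le z<e$ and $0\le y<p^{j+\ell}$. The base $p$
digits of $y$ in the places $j,\dots,j+\ell-1$ are independent and uniformly
distributed. If $y'$ is the least non-negative residue of $y$ modulo $p^k$, then
$ey'<x_{(k)}\le e(y'+1)$. Fix positive integers $w$ and $\omega$ with
$p^{w-1}\le e\omega$ and $e(\omega+1)\le p^w$. If the digits of $y$ in the places
$k-w,\dots,k-1$ are those of $\omega$, then $p^{k-1}<x_{(k)}\le p^k$. There are
$\lfloor\ell/w\rfloor$ disjoint blocks of $w$ digits, and they equal $\omega$
independently, each with probability $p^{-w}$. Chebyshev's inequality completes the
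proof.
\end{proof}

Fix $d\ge0$. For $h\le i\le n$, a \emph{chain of level $i$} is a sequence
$(m_h,\dots,m_{i-1})$ of positive integers for which there are integers
$k_{h+1},\dots,k_i$ such that, for $h<j\le i$,
\begin{gather*}
(j-h-1)\ell<k_j\le(j-h)\ell,\qquad p^{k_j-1}<m_{j-1}\le p^{k_j},\\
p^{k_j}\mid d_j,\quad\text{where }d_j=d+m_he(h)+\dots+m_{j-1}e(j-1).
\end{gather*}
For $i=n$ we require in addition that $e(n)\mid d_n$. We put $k_h=0$ and $d_h=d$.
The empty sequence is the only chain of level $h$.

Given a chain of level $n$, put $m_n=d_n/e(n)$. The integers $e(j)$ are prime to
$p$, and $m_je(j)=d_{j+1}-d_j$ for $j<n$. Hence $p^{k_j}\mid m_j$ for
$h\le j\le n$. Consider the monomial
\begin{equation}\label{mono}
v_h^{b-m_h}\cdots v_{n-1}^{b-m_{n-1}}\,v_n^{m_n}\in BP_*/J .
\end{equation}
It is non-zero and has the degree $t$ of Lemma \ref{count}. The exponent of $v_i$
in it is divisible by $p^{k_i}$. The product of the factors to the left of $v_i$ is
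killed by $v_j^{p^{k_i}}$ for $h\le j<i$, since $m_j\le p^{k_{j+1}}\le p^{k_i}$. By
\eqref{frob} and induction on $i$, the monomial \eqref{mono} is primitive. Distinct
chains give distinct monomials, so it remains to count chains.

Let $d$ be uniformly distributed modulo $e(n)b$. Let $h\le i<n$, put
$j=(i-h)\ell$, and condition on the residue of $d$ modulo $e(n)p^j$. This residue
determines the set of chains of level $i$. Put $e=1$ if $i<n-1$, and $e=e(n)$ if
$i=n-1$. In both cases $e(i)$ is prime to $ep$, because $e(n)=pe(n-1)+1$. For each
chain of level $i$, the element
\[
x=-d_i/e(i)\in\Z/ep^{j+\ell}
\]
is distributed as in Lemma \ref{digit}. Each $k$ provided by that lemma extends the
chain, by $k_{i+1}=k$ and $m_i=x_{(k)}$, and different $k$ give different $m_i$.

So each chain of level $i$ has fewer than $c\ell$ extensions with probability at
most $C/\ell$. By Markov's inequality, with probability at least $1-2C/\ell$, at
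least half of the chains of level $i$ have $c\ell$ or more extensions. If this
happens for each $i=h,\dots,n-1$, then there are at least $(c\ell/2)^{n-h}$ chains
of level $n$. This proves Lemma \ref{count}. \qed

\section{Cocycles with small denominators}

Let $J$ be admissible of length $n$, and put $N=\|J\|$ and $R=v_n^{-1}BP_*/J$. We
shall reduce Theorem \ref{loc} to Theorem \ref{upper} by showing that only
polynomially many factors $v_n^{-1}$ are needed to write a cohomology class of $R$.
For this we follow the proof of the change of rings theorem by faithful flatness
(compare \cite{hs}) and keep track of the denominators.

\subsection{Weights in the cobar complex}
Let $r$ be the least integer with $p^r\ge nN^{n+1}$. Then $p^{a_0}$ divides
$\binom{p^r}i$ for $0<i<nN^n$. So for commuting elements $x$ and $y$ of a
$\Z/p^{a_0}$-algebra,
\begin{equation}\label{pow}
y^{nN^n}=0\quad\Longrightarrow\quad(x+y)^{p^r}=x^{p^r}.
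\end{equation}
Since $I_n^{nN}\subset J$, this applies whenever $y$ lies in the ideal generated by
$I_n$ in a commutative $BP_*/J$-algebra. In particular, $v_n^{p^r}$ is primitive
modulo $J$.

For a finite non-empty set $X$, consider families of $p$-typical formal group laws
indexed by $X$, with compatible strict isomorphisms between any two of them, for
which $J$ vanishes and $v_n$ is a unit. Let $A(X)$ be the ring classifying these
families. A rooted tree with vertex set $X$ identifies $A(X)$ with the polynomial
ring over $R$ on one copy of $t_1,t_2,\dots$ for each edge. With
$[s]=\{0,\dots,s\}$, the rings $A([s])$ form the unnormalized cobar complex of $R$.

Give $t_m$ the \emph{weight} $|t_m|$, and give $v_m$ the weight $|v_m|-|v_n|$ for
$m\ge0$. Let $W_K\subset A(X)$ be spanned by the monomials of weight at most $K$. A
monomial of degree $t$ and of total exponent $k$ in $v_0,v_1,\dots$ has weight
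$t-k|v_n|$. So in each degree this is the $I$-adic filtration, reindexed, with
$v_n^{-1}$ in filtration $-1$. The ideal $I$ is invariant, and
\[
\eR(v_n)^{-1}=\eR(v_n)^{p^r-1}v_n^{-p^r}.
\]
Hence $W_K$ does not depend on the rooted tree, and it is preserved by the
homomorphisms induced by maps of sets. Moreover $W_KW_{K'}\subset W_{K+K'}$, and
$W_K=0$ for $K<-nN|v_n|$.

Let $E_n$ be the Lubin--Tate spectrum over $\F_{p^n}$, and put $E=(E_n)_*/J$. Thus
\begin{gather*}
E=R/(v_{n+1},v_{n+2},\dots)\ox_{\Lambda_0}\Lambda,\qquad\text{where}\\
\Lambda_0=(\Z/p^{a_0})[v_n^{\pm1}],\qquad
\Lambda=(\mathbb W(\F_{p^n})/p^{a_0})[u^{\pm1}],\qquad v_n=u^{1-p^n}.
\end{gather*}
The $\Lambda_0$-module $\Lambda$ has a finite homogeneous basis containing $1$. For
$Y\subset X$, put
\[
A(X,Y)=A(X)\ox_{R^{\ox Y}}E^{\ox Y}.
\]
Let $W_K\subset A(X,Y)$ be the $\Lambda^{\ox Y}$-submodule generated by the image
of $W_K\subset A(X)$. There is an evident map of complexes
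$\pi\colon A([\bullet])\to A([\bullet],[\bullet])$.

\begin{lemma}\label{tr}
There is a map of complexes $\tau\colon A([\bullet],[\bullet])\to A([\bullet])$
which preserves the degree and each $W_K$, and such that $\tau\pi$ induces the
identity on $H^*R$.
\end{lemma}

\begin{proof}
Let $L=A(\{0,1\},\{1\})$, which is an $R$-algebra through the vertex $0$. We first
construct an $R$-linear map $\ep\colon L\to R$ of degree zero with $\ep(1)=1$ and
$\ep(W_K)\subset W_K$. In $A(\{0,1\})=R[t_1,t_2,\dots]$, consider the elements
\begin{equation}\label{basis}
\prod_{m\ge1}t_m^{i_m}\,\eR(v_{n+m})^{j_m}\qquad(0\le i_m<p^n,\ j_m\ge0),
\end{equation}
with almost all exponents zero. The graded ring associated to the weight filtration
is $\overline R[t_1,t_2,\dots]$, where
\[
\overline R=x_n^{-1}\,\Z/p[x_0,x_1,\dots]/(x_0^{a_0},\dots,x_{n-1}^{a_{n-1}}).
\]
By \eqref{lin}, the leading form of $\eR(v_{n+m})$ is $\sum_ix_it_{n+m-i}^{p^i}$.
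Modulo the nilpotent ideal $(x_0,\dots,x_{n-1})$, this is $x_nt_m^{p^n}$ plus a
polynomial in $t_1,\dots,t_{m-1}$. So the leading forms of the elements
\eqref{basis} are a basis modulo this ideal, and therefore a basis of the free
$\overline R$-module $\overline R[t_1,t_2,\dots]$.

The weight filtration is exhaustive and bounded below. Hence the elements
\eqref{basis} are an $R$-basis of $R[t_1,t_2,\dots]$, and the coefficient of $1$ in
an element of $W_K$ lies in $W_K$. This coefficient vanishes on the ideal generated
by the $\eR(v_{n+m})$, which is spanned by the basis elements with some $j_m>0$.
Now
\[
L=R[t_1,t_2,\dots]/(\eR(v_{n+1}),\eR(v_{n+2}),\dots)\ox_{\Lambda_0}\Lambda ,
\]
with $\Lambda_0$ acting through $\eR$. Define $\ep$ by first applying a homogeneous
$\Lambda_0$-linear retraction $\Lambda\to\Lambda_0$ and then taking the coefficient
of $1$. Since $\eR(\Lambda_0)\subset W_0$, this map has the required properties.

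Let $X'$ be a second copy of $X$, and put $B(X)=A(X\sqcup X',X')$. Joining each
$i\in X$ to its copy $i'$ by an edge gives
\[
B(X)=A(X)\ox_{R^{\ox X}}L^{\ox X}.
\]
Applying $\ep$ to every factor $L$, we obtain a map $\ep\colon B(X)\to A(X)$ which
preserves each $W_K$. It commutes with the coface maps, since $\ep(1)=1$. The
inclusions of $X$ and $X'$ induce maps of complexes
\[
\iota\colon A([\bullet])\to B([\bullet])\qquad\text{and}\qquad
\iota'\colon A([\bullet],[\bullet])\to B([\bullet]),
\]
and $\ep\iota$ is the identity. The maps $\iota$ and $\iota'\pi$ are chain
homotopic by the usual prism operator $\sum_{i=0}^{s}(-1)^i(\theta_i)_*$, where
$\theta_i\colon[s+1]\to[s]\sqcup[s]'$ has the successive values
$0,\dots,i,i',\dots,s'$. We may therefore take $\tau=\ep\iota'$.
\end{proof}

\subsection{Cocycles on the Morava stabilizer group}
Let $\mathcal O$ be the endomorphism ring of the Honda formal group of height $n$
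over $\F_{p^n}$. Let $G=\mathcal O^\times\rtimes\mathrm{Gal}(\F_{p^n}/\F_p)$ be the
extended stabilizer group, and put $G_m=1+p^m\mathcal O$. We use the following
standard facts.
\begin{enumerate}
\item[(a)] The ring $A([s],[s])$ is the graded ring of locally constant functions
$G^s\to E$, and $A([\bullet],[\bullet])$ is the complex of continuous cochains of
$G$. The map $\pi$ induces an isomorphism $H^{s,t}R\cong H^s(G;E_t)$ (Morava; see
\cite{dev}, \cite{hov}).
\item[(b)] Modulo $I_n$, the functions on $G$ which factor through $G/G_m$ are
spanned over $\Lambda\ox\Lambda$ by the monomials
$t_1^{i_1}\cdots t_{nm-1}^{i_{nm-1}}$ with all $i_j<p^n$ (\cite[\S6.2]{green}).
\item[(c)] For $m\ge2$, the group $G_m$ is uniform, and $G_{m+1}$ is its set of
$p$-th powers. The ring $H^*(G_m;\Z/p)$ is the exterior algebra on
$\mathrm{Hom}(G_m/G_{m+1},\Z/p)$ (\cite[V.2.2]{laz}).
\end{enumerate}

\begin{lemma}\label{small}
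There is a number $K\le N^C$ such that every class of $H^{s}R$ is represented by a
cocycle in $W_K$.
\end{lemma}

\begin{proof}
Let $\xi\in H^{s,t}R$. By Lemma \ref{tr}, it suffices to represent
$\pi_*\xi\in H^s(G;E_t)$ by a cocycle in $W_K$.

The abelian $p$-group $E_t$ has length at most $nN^n$, and $G_2$ is a pro-$p$ group.
So $(g-1)^{nN^n}=0$ on $E_t$ for $g\in G_2$. By \eqref{pow} and (c), the group
$G_{r+2}$ acts trivially on $E_t$.

By (c), the restriction $H^b(G_j;\Z/p)\to H^b(G_{j+1};\Z/p)$ is zero for $b>0$ and
$j\ge2$. Filtering $E_t$ by the subgroups $p^iE_t$, we see that
\[
H^b(G_j;E_t)\to H^b(G_{j+a_0};E_t)
\]
is zero for $b>0$ and $j\ge r+2$. Compare the Hochschild--Serre spectral sequences
of $G_j\subset G$ and $G_{j+a_0}\subset G$. The map from the first to the second is
zero on $E_2^{a,b}$ for $b>0$. So a class of $H^s(G;E_t)$ of filtration $a<s$ in
the first has filtration at least $a+1$ in the second. After $s$ such steps, we
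find that $\pi_*\xi$ is inflated from $G/G_m$, where $m=r+2+sa_0$.

Thus $\pi_*\xi$ is represented by a sum of functions
\[
(g_1,\dots,g_s)\mapsto x\,\chi_1(g_1)\cdots\chi_s(g_s),
\]
where $x\in E_t$ and each $\chi_i$ is the characteristic function of a coset of
$G_m$. We have $x\in W_0$, since $E$ is spanned over $\Lambda$ by monomials in
$v_1,\dots,v_{n-1}$. By (b), each $\chi_i\in A([1],[1])$ is congruent modulo $I_n$
to an element $z_i$ of $W_{K'}$, where $K'=2p^{n(m+1)}$. Since $\chi_i$ is
idempotent, \eqref{pow} gives
\[
\chi_i=\chi_i^{p^r}=z_i^{p^r}\in W_{p^rK'}.
\]
So the cocycle lies in $W_K$ for $K=sp^rK'$. Finally, $K\le N^C$, because
$p^r\le pnN^{n+1}$, $p^{a_0}\le N$ and $N\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{loc}}
Multiplication by $v_n^{p^r}$ is an automorphism of the comodule $R$, so we may
assume that $0\le t<p^r|v_n|$. Let $K$ be as in Lemma \ref{small}, and consider a
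non-zero monomial of $A([s])$ of degree $t$ and weight at most $K$. Let $i$ be its
exponent of $v_n$. Let $\alpha$ and $\beta$ be its total exponents in the $v_m$ with
$m<n$ and with $m>n$, respectively. Then $\alpha\le nN$.

The weight equals $t-(\alpha+i+\beta)|v_n|$. It is also at least
$(\beta-\alpha)|v_n|$, since $|v_m|\ge2|v_n|$ for $m>n$. Therefore
\[
\alpha+i+\beta\ge-K/|v_n|\qquad\text{and}\qquad\beta\le\alpha+K/|v_n| ,
\]
and so $i\ge-K-2nN$.

Let $k$ be the least multiple of $p^r$ with $k\ge K+2nN$. The cobar complex of
$BP_*/J$ is a subcomplex of that of $R$, and $v_n^k$ carries the part of $W_K$ of
degree $t$ into it. By Lemma \ref{small}, the map
\[
H^{s,\,t+k|v_n|}BP_*/J\to H^{s,\,t+k|v_n|}R\cong H^{s,t}R
\]
is surjective. Since $t+k|v_n|\le N^C$, the bound follows from Theorem
\ref{upper}(2).

For $s=0$ and $h<n$, Lemma \ref{count} shows that the exponent is sharp, since
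$H^0BP_*/J$ injects into $H^0R$. For $s=0$ and $h=n$ the exponent is zero. \qed

\subsection{Proofs of Corollaries \ref{Mn} and \ref{Kn}}
Given $N\ge p$, put $a_0=\lfloor\log_pN\rfloor$. For $i=1,\dots,n-1$ in turn, let
$a_i$ be the least power of $p$ which is at least $\max\{N,\,i\|J_i\|^{i+1}\}$. By
\eqref{pow}, the resulting ideal $J$ is admissible, and $\|J\|\le N^C$. Division by
$p^{a_0}v_1^{a_1}\cdots v_{n-1}^{a_{n-1}}$ identifies $v_n^{-1}BP_*/J$, up to a
shift of degree, with a subcomodule of $M^n_0$. The image of its cohomology
contains $H^{s,t}_{\le N}M^n_0$. So Corollary \ref{Mn} follows from Theorem
\ref{loc} with $h=1$.

For a finite spectrum $X$, the $K(n)$-local $E_n$-based Adams spectral sequence has
$E_2$-term $H^s(G;(E_n)_t(X))$ \cite{dh}. By the Hopkins--Ravenel theorem, there is
an $s_0$ depending only on $p$ and $n$ such that every element of
$\pi_*(L_{K(n)}X)$ of filtration at least $s_0$ is zero (see
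\cite[\S\S4, 10]{mat}). Hence
\begin{equation}\label{desc}
\rank\pi_t(L_{K(n)}X)\le\sum_{s<s_0}\rank H^s(G;(E_n)_{t+s}(X)).
\end{equation}
Corollary \ref{Kn}(1) follows from \eqref{desc}, (a) and Theorem \ref{loc}.

For part (2), write $U_t=((E_n)_*/I_{n-1})_t$. The coefficient theorem of
\cite[\S1.2]{oai} states that $H^s(G;(E_n)_t/p)$ is finite for all $s$ and $t$. By
the long exact sequences for $v_1,\dots,v_{n-2}$, so is $H^s(G;U_t)$. For large
$|t|$, write $t=t_0\pm j|v_{n-1}|$ with $0\le t_0<|v_{n-1}|$ and $j\ge1$.
Multiplication by $v_{n-1}^j$ embeds one of $U_{t_0}$ and $U_t$ in the other. The
cokernel is a homogeneous part of $(E_n)_*/(I_{n-1},v_{n-1}^j)$. By (a) and Theorem
\ref{loc} with $h=n-1$,
\[
\dim H^s(G;U_t)\le\dim H^s(G;U_{t_0})+C(\log|t|)^{s+1}.
\]
Only finitely many values of $t_0$ occur, so this is $O((\log|t|)^{s+1})$. If $X$
has type $n-1$, Landweber's filtration and exactness theorems \cite{lan} give a
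finite $G$-invariant filtration of $(E_n)_*(X)$ whose quotients are shifts of
$(E_n)_*/I_{n-1}$ and $(E_n)_*/I_n$. The cohomology of the latter has dimension
bounded independently of $t$, by Theorem \ref{loc}. Part (2) now follows from
\eqref{desc}. \qed

\section{Proof of Lemma \ref{key}}

Write $x=x_h$ and $z_m=x_{h+m}$ for $m\ge1$, so that $Q_h=\Z/p[x,z_1,z_2,\dots]$.

\subsection{The cohomology of the Frobenius kernel}

\begin{lemma}\label{kernel}
We have $H^0(K_h;Q_h)=\Z/p[x,z_1^p,z_2^p,\dots]$, and $x^{p-1}H^b(K_h;Q_h)=0$ for
$b>0$.
\end{lemma}

\begin{proof}
The elements $t_m^{p^i}$ with $m\ge1$ and $i>h$ vanish in $K_h$. So the coaction of
$K_h$ on $Q_h$ is given by
\[
\psi(x)=x\ox1\qquad\text{and}\qquad\psi(z_m)=z_m\ox1+x\ox y_m .
\]
The dual of the Hopf algebra $\Z/p[y_m]/(y_m^p)$ is a truncated polynomial algebra
of height $p$ on the element dual to $y_m$. That element acts on $Q_h$ as
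$x\partial_m$, where $\partial_m=\partial/\partial z_m$. We compute $H^*(K_h;Q_h)$
with the tensor product of the periodic resolutions of $\Z/p$ over these truncated
polynomial algebras. It is the cohomology of the tensor product, over $\Z/p[x]$, of
the complexes
\[
\mathcal C_m\colon\quad
\Z/p[x,z_m]\xrightarrow{x\partial_m}\Z/p[x,z_m]
\xrightarrow{x^{p-1}\partial_m^{p-1}}\Z/p[x,z_m]\xrightarrow{x\partial_m}\cdots .
\]
Only finitely many $m$ contribute in each internal degree.

The sequence of vector spaces
\[
0\to\Z/p[z_m^p]\to\Z/p[z_m]\xrightarrow{\partial_m}\Z/p[z_m]
\xrightarrow{\partial_m^{p-1}}\Z/p[z_m]\xrightarrow{\partial_m}\cdots
\]
is exact, and hence split. So $\mathcal C_m$, as a complex of $\Z/p[x]$-modules, is
the direct sum of $\Z/p[x,z_m^p]$ in cohomological degree zero and of two-term
complexes
\[
\Z/p[x]\xrightarrow{x^i}\Z/p[x]\qquad\text{with }i=1\text{ or }i=p-1 .
\]
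Multiplication by $x^{p-1}$ is null-homotopic on such a two-term complex, and
therefore on its tensor product with any complex of $\Z/p[x]$-modules. Thus
$\bigotimes_m\mathcal C_m$ is the direct sum of $\Z/p[x,z_1^p,z_2^p,\dots]$ in
cohomological degree zero and of a complex on which $x^{p-1}$ is null-homotopic.
This proves the second assertion. The first holds because $H^0(K_h;Q_h)$ is the
common kernel of the operators $x\partial_m$.
\end{proof}

\subsection{The edge homomorphism}
Consider the spectral sequence \eqref{ce} for $j=h$ and $M=Q_h$. Multiplication by
$x$ is a map of comodules, so it acts on the spectral sequence. By Lemma
\ref{kernel}, $x^{p-1}$ kills $E_2^{a,b}$, and hence $E_\infty^{a,b}$, for all $b>0$.
In total degree $s$ there are $s$ such terms. It follows that
$x^{s(p-1)}H^s(P_h;Q_h)$ lies in the image of the edge homomorphism
\[
H^s(P_{h+1};H^0(K_h;Q_h))\to H^s(P_h;Q_h),
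\]
which is induced by the inclusion of cobar complexes.

Let $Q_h^p\subset Q_h$ be the subring of $p$-th powers. Since $x$ is primitive,
Lemma \ref{kernel} gives a decomposition of $P_{h+1}$-comodules
\[
H^0(K_h;Q_h)=\bigoplus_{\rho=0}^{p-1}x^\rho Q_h^p .
\]
The $p$-th power map is an isomorphism from the cobar complex of $(P_h,Q_h)$ to that
of $(P_{h+1},Q_h^p)$. So the image of the edge homomorphism is
$\sum_{\rho=0}^{p-1}x^\rho F(H^s(P_h;Q_h))$, and Lemma \ref{key} follows. \qed

\end{document}
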